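# A short proof of Buterin's uniform stability theorem for sine-type functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin proved that a Paley–Wiener perturbation of a polynomial times a sine-type function depends on its zeros in a Lipschitz way, uniformly on every ball of a weighted $\ell^2$ space. We give a short proof that uses no Riesz bases and no sampling. It estimates the logarithm of the quotient of two such functions on a single horizontal line. The argument also removes the assumption that the zeros are separated, and it yields a stronger estimate that Buterin expected but did not prove.

## 1. The theorem and its background

Fix $b>0$ and an integer $N\ge0$. Let $S=PS_0$, where $P$ is a polynomial of degree $N$ and $S_0$ is a *sine-type function*. This means that $S_0$ is entire of exponential type and, for some $c,C,K>0$,

$$
c<|S_0(z)|\,e^{-b|\operatorname{Im}z|}<C\qquad(|\operatorname{Im}z|>K).\tag{1}
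$$

Zeros are always listed with multiplicity. Let $(\lambda_n)_{n\ge1-N}$ be the zeros of $S$, those with $n\le0$ being the zeros of $P$. They are *asymptotically separated* if $\inf|\lambda_m-\lambda_n|>0$, where the infimum is over all sufficiently large $m\ne n$. Put $\mu_n=\lambda_n$ if $\lambda_n\ne0$, and $\mu_n=-1$ otherwise.

For $w,\tilde w\in L^2(-b,b)$, consider

$$
\theta(z)=S(z)+\int_{-b}^b w(x)e^{izx}\,dx,\qquad
\tilde\theta(z)=S(z)+\int_{-b}^b \tilde w(x)e^{izx}\,dx,
$$

with zeros $(z_n)_{n\ge1-N}$ and $(\tilde z_n)_{n\ge1-N}$. We write $\|a_n\|$ for the $\ell^2$ norm of a sequence. Sums and norms run over $n\ge1-N$ unless stated otherwise.

**Theorem 1** (Buterin [1, Theorem 7]). *Suppose that the $\lambda_n$ are asymptotically separated. For every $r>0$ there is a constant $C_r$, depending only on $S$ and $r$, such that*

$$
\|\mu_n^N(z_n-\lambda_n)\|\le r,\qquad \|\mu_n^N(\tilde z_n-\lambda_n)\|\le r\tag{2}
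$$

*implies*

$$
\|w-\tilde w\|_{L^2(-b,b)}\le C_r\,\|\mu_n^N(z_n-\tilde z_n)\|.\tag{3}
$$

### Previous work

Perturbations of the zeros of sine-type functions were studied by Levin and Ostrovskii [2] and, for $S=\sin$, by Hryniv and Mykytyuk [3]. For $S=\sin$, Hryniv [4] proved Lipschitz dependence on bounded sets of uniformly separated zero sequences. Buterin first treated Sturm–Liouville characteristic functions (see [5]) and then proved Theorem 1.

His is the only proof of the general theorem that I know of. Recent applications quote it. For example, Chitorkin and Bondarenko [6] treat certain functions with asymptotically multiple zeros by splitting them into factors to which Theorem 1 applies.

The proof in [1] samples $\theta-\tilde\theta$ at the zeros of $S_0$. It needs the Levin–Golovin theorem on Riesz bases of exponentials, a correction of the basis at multiple zeros, bounds for $S_0'$ at the zeros, and an explicit product formula for $\theta$. Corrected and uncorrected nodes are treated separately. At the uncorrected nodes, each product is split into near and far factors, and the near factors are summed by double counting.

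### What is new

The proof in Section 2 avoids all of these steps. It works on a line far above the zeros, where collisions of zeros do not matter and there are no cases to distinguish. Besides elementary analysis, it uses only Plancherel's theorem and Hadamard's factorization theorem. We need the latter in this form: if $F\not\equiv0$ is entire of exponential type with zeros $a_n$, then $\sum_{a_n\ne0}|a_n|^{-2}<\infty$ and

$$
(F'/F)'(z)=-\sum_n (z-a_n)^{-2}.\tag{4}
$$

No result of [1] is used. In Section 3 the same method gives more.

**Theorem 2.**

*(a) Theorem 1 holds without the separation assumption.*

*(b) It also holds, again without separation, if all three sequence norms in (2) and (3) are taken over $n\ge1$ only.*

The non-separated case is explicitly left aside in [1], and (b) confirms the expectation of [1, Remark 1].

Some ingredients are familiar. The comparison of a sine-type function with the one obtained by moving its zeros goes back to [2]. Norms on a shifted line are also used in stability estimates, for example in [7]. The lemma below is a special case of the dual Carleson embedding theorem. We prove it in full, by a device from S. A. Vinogradov's proof of that theorem (the Vinogradov–Senichkin test; cf. [8]).

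## 2. Proof of Theorem 1

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $S$ and $r$. We write $y=\operatorname{Im}z$.

Since $\inf|\mu_n|>0$, conditions (1) and (2) give a number $R=R(S,r)\ge\max(1,K)$ with

$$
|\operatorname{Im}\lambda_n|\le R,\qquad \|z_n-\lambda_n\|\le R,\qquad \|\tilde z_n-\lambda_n\|\le R.
$$

Call a sequence $(\zeta_n)$ *admissible* if $|\zeta_n-\lambda_n|\le R$ for all $n$. By separation, every vertical strip of width $1$ contains $O(1)$ of the $\lambda_n$. Hence every admissible sequence satisfies

$$
\sum_n\frac1{|z-\zeta_n|^2}\lesssim\sum_n\frac1{|z-\lambda_n|^2}
\lesssim\sum_{k\ge0}\frac1{k^2+y^2}\lesssim\frac1y\qquad(y\ge4R).\tag{5}
$$

By the Cauchy–Schwarz inequality, the series $\sum a_n/(z-\zeta_n)$ therefore converges absolutely and uniformly for $y\ge4R$ whenever $(a_n)\in\ell^2$.

**Lemma.** *Let $L=\mathbb R+iH$ with $H\ge4R$. For admissible $(\zeta_n)$ and $(a_n)\in\ell^2$,*

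$$
\Big\|\sum_n\frac{a_n}{z-\zeta_n}\Big\|_{L^2(L)}\lesssim\|a_n\|.
$$

*Proof.* By splitting $(a_n)$ into real and imaginary parts and using Fatou's lemma, we may assume that it is real and finitely supported. Let $\zeta_m^*=\bar\zeta_m+2iH$ be the mirror image of $\zeta_m$ in $L$. On $L$ we have $\overline{z-\zeta_m}=z-\zeta_m^*$, so the residue at $\zeta_m^*$ gives

$$
k_{mn}:=\operatorname{Re}\int_L\frac{dz}{(z-\zeta_n)\,\overline{(z-\zeta_m)}}
=\operatorname{Re}\frac{2\pi i}{\zeta_m^*-\zeta_n}
=\frac{2\pi\operatorname{Im}(\zeta_m^*-\zeta_n)}{|\zeta_m^*-\zeta_n|^2}.
$$

Here $0<\operatorname{Im}(\zeta_m^*-\zeta_n)\le3H$ and $\operatorname{Im}\zeta_m^*\ge H$. Thus $k_{mn}=k_{nm}>0$, and (5) at $z=\zeta_m^*$ gives $\sum_nk_{mn}\lesssim1$. The square of the norm in question is

$$
\sum_{m,n}k_{mn}a_ma_n\le\sum_{m,n}k_{mn}\frac{a_m^2+a_n^2}2\lesssim\|a_n\|^2.\qquad\square
$$

**Step 1: the logarithm of $\theta/\tilde\theta$.** Put $d_n=\tilde z_n-z_n$ and $\zeta_n(t)=z_n+td_n$. The sequence $(\zeta_n(t))$ is admissible for each $t\in[0,1]$. For $y>4R$ define, integrating along segments,

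$$
g(z)=\sum_n\int_{z_n}^{\tilde z_n}\frac{d\zeta}{z-\zeta}
=\int_0^1\sum_n\frac{d_n}{z-\zeta_n(t)}\,dt.
$$

By (5) and Cauchy–Schwarz, the series converges uniformly and $|g(z)|\lesssim y^{-1/2}$. Its $n$th term is a logarithm of $(z-z_n)/(z-\tilde z_n)$. So, by (4), $g$ and $\log(\theta/\tilde\theta)$ have the same second derivative. Hence $\theta/\tilde\theta=e^{g+\alpha+\beta z}$ for some constants $\alpha,\beta$.

Let $z=iy$ with $y\to+\infty$. Cauchy–Schwarz gives

$$
|\theta(iy)-S(iy)|\le\|w\|_{L^2}\,e^{by}/\sqrt{2y}.
$$

By (1), $\theta(iy)/S(iy)\to1$, and likewise for $\tilde\theta$. Therefore $e^{\alpha+i\beta y}\to1$, which forces $\beta=0$ and $e^\alpha=1$.

The same argument applies to the pair $(\tilde\theta,S)$, since $S$ is the case $w=0$. We obtain

$$
\theta=\tilde\theta e^{g},\qquad \tilde\theta=Se^{h},\qquad |g|+|h|\lesssim y^{-1/2}\qquad(y>4R).\tag{6}
$$

**Step 2: the line.** By (6), we can fix $H=H(S,r)>4R$ so large that $|g|,|h|\le1$ on $L=\mathbb R+iH$. By (1), $|S(z)|\asymp|z|^N$ on $L$. Also $|e^u-1|\asymp|u|$ for $|u|\le1$. Hence

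$$
|\theta-\tilde\theta|=|S|\,|e^h|\,|e^g-1|\asymp|z^Ng|\qquad\text{on }L.
$$

Plancherel's theorem gives

$$
\|\theta-\tilde\theta\|^2_{L^2(L)}=2\pi\int_{-b}^b|w(x)-\tilde w(x)|^2e^{-2Hx}\,dx.
$$

Consequently

$$
\|z^Ng\|_{L^2(L)}\asymp\|w-\tilde w\|_{L^2(-b,b)}<\infty.\tag{7}
$$

**Step 3: moving the weight onto the zeros.** Define

$$
G(z)=\sum_n\int_{z_n}^{\tilde z_n}\frac{\zeta^N\,d\zeta}{z-\zeta}
=\int_0^1\sum_n\frac{\zeta_n(t)^Nd_n}{z-\zeta_n(t)}\,dt.
$$

Since $|\zeta_n(t)|\le|\mu_n|+R\lesssim|\mu_n|$, the lemma and Minkowski's integral inequality give

$$
\|G\|_{L^2(L)}\lesssim\|\mu_n^Nd_n\|<\infty.\tag{8}
$$

Now consider

$$
z^Ng(z)-G(z)=\sum_n\int_{z_n}^{\tilde z_n}\frac{z^N-\zeta^N}{z-\zeta}\,d\zeta.\tag{9}
$$

Each term is a polynomial in $z$ of degree less than $N$ (zero if $N=0$). A pointwise limit of polynomials of bounded degree is a polynomial, so (9) is a polynomial. By (7) and (8) it belongs to $L^2(L)$, so it is zero.

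Thus $z^Ng=G$, and (7) and (8) give (3). $\blacksquare$

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. As there, the hypothesis concerns a given numbering of all the zeros of $\theta$ and $\tilde\theta$.

### (a) Separation is unnecessary

Separation was used only to obtain $\sum|z-\lambda_n|^{-2}\lesssim1/y$ for $y\ge4R$. We derive this bound from (1) alone. The $N$ zeros of $P$ contribute $O(y^{-2})$, so we need only consider $n\ge1$.

For $y>K$, the function $F(z)=S_0(z)e^{ibz}$ satisfies $c<|F|<C$. By Cauchy's estimate, $S_0'/S_0=F'/F-ib$ is bounded for $y\ge4R$. Integrating (4) gives

$$
\frac{S_0'(z)}{S_0(z)}=\gamma+\sum_{n\ge1}\Big(\frac1{z-\lambda_n}+\frac1{\mu_n}\Big)
$$

with a constant $\gamma$. Moreover, $\sum|\operatorname{Im}(1/\mu_n)|\le R\sum|\mu_n|^{-2}<\infty$. Taking imaginary parts, we find

$$
\sum_{n\ge1}\frac{y-\operatorname{Im}\lambda_n}{|z-\lambda_n|^2}\lesssim1.
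$$

Since $y-\operatorname{Im}\lambda_n\ge3y/4$, the bound follows. $\square$

### (b) The first $N$ zeros may be omitted

Let $N\ge1$, assume (2) with the norms taken over $n\ge1$, and put $\delta=\|(\mu_n^Nd_n)_{n\ge1}\|$.

The full norms in (2) are still finite. Section 2 and part (a) therefore apply with some radius, and show that the polynomial (9) vanishes. Its coefficient of $z^{N-j}$ is $\frac1j\sum_n(\tilde z_n^{\,j}-z_n^j)$. Hence, for $1\le j\le N$,

$$
\Big|\sum_{n\le0}(\tilde z_n^{\,j}-z_n^j)\Big|
=\Big|\sum_{n\ge1}(\tilde z_n^{\,j}-z_n^j)\Big|
\lesssim\sum_{n\ge1}|\mu_n|^{N-1}|d_n|\lesssim\delta.
$$

The last step uses $\sum|\mu_n|^{-2}<\infty$. Both inequalities involve only $n\ge1$, so their constants depend only on $S$ and $r$. Comparing $\theta$ and $\tilde\theta$ with $S$ in the same way shows that the power sums $\sum_{n\le0}z_n^j$ and $\sum_{n\le0}\tilde z_n^{\,j}$ are $O(1)$.

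By Newton's identities, the coefficients of

$$
Q(\zeta)=\prod_{n\le0}(\zeta-z_n),\qquad \tilde Q(\zeta)=\prod_{n\le0}(\zeta-\tilde z_n)
$$

are fixed polynomials in these power sums. So they are $O(1)$ and differ by $O(\delta)$. In particular, the omitted zeros lie in a disc $|\zeta|\le\rho-1$ with $\rho=\rho(S,r)$. Thus the full condition (2) holds with a radius depending only on $S$ and $r$.

Apply Section 2 with this radius, choosing $H\ge2\rho$. It gives $\|w-\tilde w\|_{L^2}\asymp\|G\|_{L^2(L)}$. The part of $G$ with $n\ge1$ has norm $O(\delta)$, exactly as in (8).

For the remaining part, fix $z\in L$ and put

$$
\Phi(\zeta)=\int_0^\zeta \frac{s^N\,ds}{z-s}\qquad(|\zeta|<2\rho).
$$

On the circle $|\zeta|=\rho$ we have $|\Phi|\lesssim1/|z|$ and $|Q|,|\tilde Q|\ge1$. By the residue theorem, the part of $G(z)$ with $n\le0$ equals

$$
\sum_{n\le0}\big(\Phi(\tilde z_n)-\Phi(z_n)\big)
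=\frac1{2\pi i}\oint_{|\zeta|=\rho}\Phi\,\Big(\frac{\tilde Q'}{\tilde Q}-\frac{Q'}{Q}\Big)\,d\zeta
=O\Big(\frac\delta{|z|}\Big).
$$

Its norm in $L^2(L)$ is therefore also $O(\delta)$. $\blacksquare$
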